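\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sg}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\supp}{\operatorname{supp}}

\title{Typical mixed-mode oscillations in a nonlinear neuron model with resets: density of hyperbolicity and complete locking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mixed-mode oscillations (MMOs) of bidimensional integrate-and-fire models are encoded by an adaptation map whose derivative is infinite at its discontinuities. Rubin, Signerska-Rynkowska, Touboul and Vidal classified them when this map is piecewise increasing, has one discontinuity in its invariant interval, and does not overlap. We allow any number of discontinuities and any overlap, and we assume neither expansion nor contraction. We prove that the map is hyperbolic for an open and dense set of values of the reset increment. For these values, almost every trajectory either approaches one of finitely many periodic patterns or is distributed according to a unique absolutely continuous invariant measure. Each number of small oscillations then has an asymptotic frequency. We also prove that both endpoints of the rotation interval are rational for almost every increment. In particular, in the non-overlapping case the devil's staircase is complete, and aperiodic MMOs occur only on a null set of parameters.
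\end{abstract}

\noindent{\bf Running title.} Typical MMOs in a nonlinear neuron model

\section{Introduction}

In this paper we ask which firing patterns are typical for the hybrid neuron models of \cite{T,TB}. These models combine a planar differential equation for the voltage and an adaptation current with a reset after each spike. Rubin, Signerska-Rynkowska, Touboul and Vidal \cite{RSTV} showed that they produce mixed-mode oscillations (MMOs), the alternation of spikes and subthreshold oscillations seen in many types of neurons. The pattern can be read from an orbit of the one-dimensional \emph{adaptation map}. This map is discontinuous, with infinite one-sided derivatives, wherever the reset line meets the stable manifold of a saddle.

The central result of that work, \cite[Theorem 4.3]{RSTV}, concerns piecewise increasing, non-overlapping maps with one discontinuity. A rational rotation number gives a periodic pattern, which it determines, and an irrational one gives an aperiodic pattern. The measure of the set of parameters of the second kind was not determined. For overlapping maps and for several discontinuities, \cite{RSTV} provides a rotation interval and many periodic orbits, but does not say which behaviors are observed. Its sections 5 and 6 pose two problems. The first is to attach to a random orbit a vector of frequencies of small oscillations. The second is to decide whether the observed behavior comes from attracting cycles or from an absolutely continuous invariant probability measure (acip).

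For piecewise increasing adaptation maps, we (i) solve both problems for an open and dense set of reset increments, with no restriction on the overlap or the number of discontinuities, and (ii) show that irrational rotation numbers, and more generally irrational endpoints of the rotation interval, occur on a null set of increments.

The first result belongs to the line of work opened by Ma\~n\'e's hyperbolicity theorem \cite{Ma,MS}. The closest statement we know is due to Homburg \cite{Ho}, for continuous maps with derivative bounded away from zero and infinity. Density theorems such as \cite{KSS} for smooth interval maps and \cite{CY} for singular flows allow perturbations in a whole function space. Here only one parameter is available, while the map has two singular values. Our main step is to show that it suffices to control the orbit of one of them.

The second result has counterparts for piecewise contractions \cite{Ke}, for smooth critical and non-invertible circle maps \cite{S1,S2}, and for maps with flat spots \cite{Ve}. Its proof uses cross-ratios, following \'Swi\c{a}tek \cite{S1}, and passes through the singularity of an invariant measure, a property known for critical circle maps \cite{GS} and maps with a flat interval \cite{GJ}. We show that this singularity prevents the rotation number from having a finite derivative. For lower bounds on that derivative in families of diffeomorphisms, see \cite{Mat}.

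Section~\ref{sec:model} recalls the model and states the theorem. Section~\ref{sec:map} collects estimates on the adaptation map. Section~\ref{sec:rot} treats rotation numbers and section~\ref{sec:hyp} treats hyperbolicity. What remains open is described in section~\ref{sec:disc}.

\section{Hybrid neuron model and main result}\label{sec:model}

The subthreshold dynamics is
\begin{equation}\label{eq:model}
\dot v=F(v)-w+I,\qquad \dot w=\varepsilon(bv-w),\qquad \varepsilon,b>0.
\end{equation}
When $v$ blows up, $(v,w)$ is reset to $(v_R,\gamma w+d)$, where $0<\gamma\le1$ and $d>0$.

We work in the setting of \cite[sections 3 and 4]{RSTV}. Thus $F$ is strictly convex, $F'$ has a negative limit at $-\infty$, and $F(v)/v^{2+\eta}\to\infty$ as $v\to+\infty$ for some $\eta>0$. The system has an unstable focus and a saddle, at voltages $v_-<v_+$. Both branches of the unstable manifold of the saddle lead to a spike, and the reset line $\{v=v_R\}$, with $v_R<v_-$, meets the stable manifold. We take $F$ of class $C^\infty$ instead of $C^3$, which covers the quartic and exponential models.

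The adaptation map $\Phi$ sends the value of $w$ after one reset to its value after the next. It has the form $\Phi=\gamma\varphi+d$, where $\varphi$ does not depend on $(d,\gamma)$. Put $w^*=F(v_R)+I$, and let $w_1<w_2<\cdots$ be the finitely many intersections of the reset line with the stable manifold that lie below $w^*$. We use the following facts from \cite[section 3.1 and Theorem 3.1]{RSTV}.
\begin{itemize}
\item $\Phi$ is a local diffeomorphism outside a finite set, and $\Phi'>0$ on $(-\infty,w^*)\setminus\{w_i\}$.
\item $\Phi(w_i^-)=\alpha$ and $\Phi(w_i^+)=\beta$, where $\beta<\alpha$ do not depend on $i$.
\item $\Phi<\alpha$ everywhere, and $\Phi(w)\ge\gamma w+d>w$ for all sufficiently negative $w$.
\item A trajectory reset at $w<w^*$ makes $\#\{i:w_i<w\}$ small oscillations before it spikes.
\end{itemize}

We fix all parameters except $d$, and let $d$ range over the interval
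\[
D=\{d>0:\ \alpha<w^*\}.
\]
This is condition (C2) of \cite{RSTV}. We discard the finitely many $d$ for which $\alpha$ is one of the $w_i$. The \emph{non-overlapping case} is the case where exactly one $w_i$ lies in $[\beta,\alpha]$, this point is interior, and $\Phi(\alpha)\le\Phi(\beta)$.

The \emph{signature} of $w$ is the sequence $s_n=\#\{i:w_i<\Phi^n(w)\}$, $n\ge1$, of the numbers of small oscillations between consecutive spikes. Its \emph{frequency vector}, when it exists, is
\[
\pi_i(w)=\lim_{N\to\infty}\frac1N\#\{n\le N:\ s_n=i\},\qquad i=0,1,2,\dots
\]

Every orbit enters an invariant interval $[\underline w,\alpha]$, where $\underline w$ is any sufficiently negative number. The next definition refers to the restriction of $\Phi$ to this interval.

\begin{definition}\label{def:hyp}
The map $\Phi$ is \emph{hyperbolic} if there are an integer $N\ge1$ and a finite, possibly empty, union $B$ of open intervals such that
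\begin{enumerate}
\item $\overline B$ contains no discontinuity, $\Phi(\overline B)\subset B$, and $D\Phi^N<1/2$ on $\overline B$;
\item $D\Phi^N(w)>2$ whenever $\Phi^N(w)$ is defined and does not belong to $B$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\mathcal H$ be the set of $d\in D$ for which $\Phi$ is hyperbolic.
\begin{enumerate}
\item[(i)] $\mathcal H$ is open and dense in $D$.
\item[(ii)] For $d\in\mathcal H$, the map $\Phi$ has finitely many attracting cycles and at most one acip. Almost every $w\in\R$ either converges to one of these cycles and has an eventually periodic signature, or is generic for the acip and has a signature that is not eventually periodic. In particular, outside a null set of $w$, the vector $\pi(w)$ exists and takes finitely many values.
\item[(iii)] For almost every $d\in D$ such that $[\beta,\alpha]$ is invariant, both endpoints of the rotation interval are rational.
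\item[(iv)] For almost every $d\in D$ in the non-overlapping case, $d\in\mathcal H$, the rotation number is rational, and there is no acip.
\end{enumerate}
\end{theorem}

By (iv), the aperiodic alternative of \cite[Theorem 4.3]{RSTV} has measure zero. For almost every non-overlapping parameter, the signature is therefore the periodic one computed in that theorem.

\section{The adaptation map}\label{sec:map}

\subsection{Normalization}
The length $L=\alpha-\beta$ does not depend on $d$. Set $y=(w-\beta)/L$ and $t=\beta/L$, so that $t$ is an increasing affine function of $d$. The function $g(u)=(\Phi(Lu)-\beta)/L$ does not depend on $d$ either, and in the coordinate $y$ the adaptation map becomes
\[
f_t(y)=g(y+t).
\]
We write $f=f_t$ when $t$ is fixed. It acts on an interval $\I=[\underline y,1]$, with $\underline y<0$, which can be kept fixed when $t$ varies slightly. Its singular set is $\Sg=\Sg_t=\{w_i/L-t\}\cap\I$. We have $1\notin\Sg$, $f<1$, and
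\[
f(c^-)=1,\qquad f(c^+)=0\qquad(c\in\Sg).
\]
The components of $\I\setminus\Sg$ are the \emph{branches}. A point $x$ is \emph{presingular of order $j\ge0$} if $f^j(x)\in\Sg$. We denote by $\Delta(x)$ the distance from $x$ to the next singular point on its right, with $\Delta(x)=1$ if there is none. The letter $C$ denotes positive constants that may change from line to line, and $\asymp$ denotes equality up to such constants.

\subsection{Estimates near the discontinuities}
Let $\xi$ be the absolute value of the ratio of the stable to the unstable eigenvalue of the saddle. The trace at the saddle is $F'(v_+)-\varepsilon>F'(v_-)-\varepsilon\ge0$, so $0<\xi<1$.

We use the classical form of the transition map at a hyperbolic saddle of a $C^\infty$ planar field \cite[Chapter 5]{Ro}, \cite{MV}. Between smooth sections transverse to the separatrices, it is
\begin{equation}\label{eq:dulac}
x\mapsto x^\xi(A+R(x)),\qquad A>0,\qquad \lim_{x\to0^+}x^jR^{(j)}(x)=0\quad(j\ge0).
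\end{equation}
The passage from $\{v=v_0\}$, with $v_0$ large, to $\{v=+\infty\}$ is a smooth local diffeomorphism. Indeed, the right-hand side of $dw/dv=\varepsilon(bv-w)/(F(v)-w+I)$ and its $w$-derivatives are $O(v/F(v))$, which is integrable. Hence $1-f(c-x)$ and $f(c+x)$ both have the form \eqref{eq:dulac}. As $x\to c\in\Sg$, this gives
\begin{equation}\label{eq:asymp}
Df(x)\asymp|x-c|^{\xi-1},\qquad (\log Df)'(x)\sim\frac{\xi-1}{x-c},\qquad Sf(x)\sim\frac{1-\xi^2}{2(x-c)^2},
\end{equation}
where $S$ is the Schwarzian derivative. In particular $Df\ge1/C$, and $1/Df$, extended by $0$ on $\Sg$, is continuous and of bounded variation.

The first lemma bounds $Df(x)$ from below by the expansion of an interval to the right of $x$. Only the left sides of the singular points cause a loss.

\begin{lemma}\label{lem:onesided}
Let $J=[x,y)$ lie in a branch. Then
\begin{equation}\label{eq:one}
|f(J)|\le Df(x)\,|J|\,e^{C|J|/\Delta(x)}.
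\end{equation}
If $J$ lies in a small right neighborhood of $c\in\Sg$, then, with $\sigma=(1-\xi)/4$,
\begin{equation}\label{eq:right}
|f(J)|\le Df(x)\,|J|\Big(\frac{x-c}{y-c}\Big)^{\sigma}.
\end{equation}
If $J$ lies in a small left neighborhood of $c\in\Sg$, then
\begin{equation}\label{eq:left}
\frac{|J|}{\Delta(x)}\le C\frac{|f(J)|}{1-f(x)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:asymp}, $(\log Df)'\le C/\Delta$ and $1-f\le C\Delta\,Df$ on every branch. The first bound gives \eqref{eq:one} when $|J|\le\Delta(x)/2$. The second gives it in the other case, since $|f(J)|\le1-f(x)$. The second bound also gives \eqref{eq:left}, since $Df$ increases near $c^-$.

Near $c^+$ we have $Df(z)\le Df(x)\big(\frac{z-c}{x-c}\big)^{-2\sigma}$ for $z\ge x$. Put $e^\theta=\frac{y-c}{x-c}$. The mean of $u^{-2\sigma}$ over $[1,e^\theta]$ is
\[
e^{-\sigma\theta}\,\frac{\sinh((1-2\sigma)\theta/2)}{(1-2\sigma)\sinh(\theta/2)}\le e^{-\sigma\theta},
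\]
which proves \eqref{eq:right}.
\end{proof}

For a quadruple $\mathbf x=(x_1<x_2<x_3<x_4)$, define
\begin{align*}
\Cr(\mathbf x)&=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}\in(0,1),\\
\LL(\mathbf x)&=\int_{x_1}^{x_2}\!\!\int_{x_3}^{x_4}\frac{dy\,dx}{(y-x)^2}=-\log(1-\Cr(\mathbf x)).
\end{align*}

\begin{lemma}\label{lem:cross}
If $\mathbf x$ lies in a branch, then
\begin{equation}\label{eq:cross}
\LL(f\mathbf x)\ge e^{-C(x_4-x_1)^2}\LL(\mathbf x),\qquad \Cr(f\mathbf x)\ge e^{-C(x_4-x_1)^2}\Cr(\mathbf x).
\end{equation}
If $\mathbf x$ lies in a small right neighborhood of $c\in\Sg$, then
\begin{equation}\label{eq:gain}
\LL(f\mathbf x)\ge\Big(1+\frac1C\Big(\frac{x_3-x_2}{x_3-c}\Big)^2\Big)\LL(\mathbf x).
\end{equation}
The mirror statement holds on the left of $c$.
\end{lemma}

\begin{proof}
Fix $x$ and put $Q(y)=(f(y)-f(x))/\sqrt{Df(x)Df(y)}$. Then $\LL(f\mathbf x)$ is the integral of $Q^{-2}$ over $[x_1,x_2]\times[x_3,x_4]$. Moreover $Q''=-\frac12(Sf)Q$, $Q(x)=0$, $Q'(x)=1$, and $Q>0$ to the right of $x$.

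Since $Sf$ is bounded below, Sturm comparison gives $Q(y)\le(y-x)e^{C(y-x)^2}$. This proves the first inequality. The second follows from the concavity of $1-e^{-\LL}$.

Near $c^+$ we have $\frac12Sf\ge k^2$ on $[x,y]$, where $k^2=(1-\xi^2)/(8(y-c)^2)$. Hence $Q(y)\le k^{-1}\sin k(y-x)$. Since $\frac{y-x}{y-c}\ge\frac{x_3-x_2}{x_3-c}$ on the domain of integration, \eqref{eq:gain} follows.
\end{proof}

\section{Rotation numbers for almost every reset}\label{sec:rot}

The function $\psi(u)=g(u)+\#\{i:w_i<Lu\}$ extends to a continuous increasing function on $(-\infty,w^*/L)$. Define two degree-one lifts by
\begin{align*}
\Psi_{t,r}(y)&=\max\{\psi(y+t),\,\psi(1+t)-1\}, &&0\le y<1,\\
\Psi_{t,l}(y)&=\min\{\psi(y+t),\,\psi(t)+1\}, &&0<y\le1.
\end{align*}
They are non-decreasing in $y\in\R$ and in $t$. Their rotation numbers $\varrho_l(t)$ and $\varrho_r(t)$ are therefore non-decreasing in $t$. Thus monotonicity does not require the additional inequalities assumed in \cite[Theorem 4.5 and Proposition 4.7]{RSTV}.

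Suppose that $[\beta,\alpha]$ is invariant. Then $y\mapsto\psi(y+t)$ lifts $f$ on $[0,1)$, and its integer part counts small oscillations. For $y\in(0,1)$, it takes an integer value exactly when $y\in\Sg$. The maps above are the envelopes of this lift, and $[\varrho_l,\varrho_r]$ is the rotation interval of \cite{Mi,RSTV}. In the non-overlapping case it reduces to the rotation number \cite{RT}.

\begin{proposition}\label{prop:deriv}
Suppose that $[\beta,\alpha]$ is invariant at the parameter $t$. If $\varrho_r(t)$ is irrational, then
\[
\limsup_{\tau\to0^+}\frac{\varrho_r(t+\tau)-\varrho_r(t-\tau)}{\tau}=+\infty.
\]
The same statement holds for $\varrho_l$.
\end{proposition}

Replacing $\psi(u)$ by $1-\psi(1-u)$ and $t$ by $-t$ exchanges the two envelopes and preserves Lemma~\ref{lem:cross}. So we only treat $G=\Psi_{t,r}$, with $\varrho=\varrho_r(t)$ irrational.

Poincar\'e's construction, which uses only monotonicity, gives a continuous non-decreasing $H$ with
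\[
H(y+1)=H(y)+1,\qquad H\circ G=H+\varrho,\qquad H(0)=0.
\]
The function $X(\theta)=\min H^{-1}(\theta)$ is strictly increasing.

For some $z\in[0,1)$, the map $G$ is constant on $[0,z]$ and equals $\psi(\cdot+t)$ on $[z,1)$. Hence $H=0$ on $[0,z]$. The interval $(z,1)$ contains a singular point $c$, since otherwise $G([0,1))\subset[j,j+1)$ for an integer $j$, and then $\varrho=j$. Every such point is mapped to an integer, so it satisfies $H(c)\equiv-\varrho\pmod1$. Put $\theta_c=H(c)$.

Call a closed interval $\Theta$ \emph{regular} if it contains neither $\theta_c$ nor $\theta_c+\varrho$ modulo $1$. In that case $H^{-1}(\Theta)$ lies, modulo $1$, in $(z,1)\setminus\Sg$. So $G$ satisfies Lemma~\ref{lem:cross} there, and
\begin{equation}\label{eq:conj}
G(X(\theta))=X(\theta+\varrho)\qquad(\theta\in\Theta).
\end{equation}

Below, $q\to\infty$ along the denominators of the convergents of $\varrho$. We use the standard fact that any $q$ consecutive points of an orbit of the rotation by $\varrho$ cut the circle into arcs of lengths between $1/(2q)$ and $2/q$.

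\begin{lemma}\label{lem:singular}
$X'=0$ almost everywhere.
\end{lemma}

\begin{proof}
By \eqref{eq:conj}, the set $\{X'>0\}$ is invariant under the rotation up to a null set. By ergodicity, it suffices to rule out that it has full measure. Suppose that it does. Put $s=1/(20q)$ and
\[
x_{k,i}=X(\theta_c+k\varrho+is),\qquad |k|<q/2,\quad -1\le i\le6.
\]
The arcs $\Theta_k=\theta_c+k\varrho+[-s,6s]$ are disjoint modulo $1$. Consequently $\Theta_k$ is regular for $k\ne0,1$, the subarc $\theta_c+k\varrho+[s,6s]$ is regular for all $k$, and $\sum_k(x_{k,6}-x_{k,-1})\le1$.

By Egorov's theorem, there is a set of measure greater than $9/10$ on which $X'$ is bounded away from zero and the difference quotients of $X$ converge uniformly. For large $q$, the arcs with $k<0$ have total length greater than $1/10$, and so do those with $k>0$. Hence there are $k_-<0<k_+$ such that $\Theta_{k_\pm}$ meet this set. The points $(x_{k_\pm,i})_i$ are then equally spaced up to a relative error $o(1)$.

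Iterating \eqref{eq:cross} from time $k_-$, we find $\kappa>0$, independent of $q$, such that
\begin{align}
\Cr(x_{0,-1},x_{0,0},x_{0,3},x_{0,4})&\ge\kappa,\label{eq:cr1}\\
\Cr(x_{k,1},x_{k,2},x_{k,5},x_{k,6})&\ge\kappa\qquad(k_-\le k\le k_+).\label{eq:cr2}
\end{align}
Since $x_{0,0}\le c<x_{0,1}$, inequality \eqref{eq:cr1} gives
\begin{equation}\label{eq:thick}
x_{0,4}-x_{0,3}\ge\kappa\,(x_{0,4}-c).
\end{equation}
The points $x_{0,i}$ with $i\ge1$ all tend to $X(\theta_c^+)$, and by \eqref{eq:thick} this limit is $c$.

Inequality \eqref{eq:cr2} gives
\[
x_{k,5}-x_{k,2}\le\kappa^{-1}\min\{x_{k,2}-x_{k,1},\ x_{k,6}-x_{k,5}\}.
\]
The minimum tends to $0$ uniformly in $k$. Indeed, if two disjoint closed arcs converge to a point, one of them lies strictly on one side of that point, and the increment of the monotone function $X$ over it tends to $0$. Therefore $\sum_{k_-\le k\le k_+}(x_{k,5}-x_{k,2})^2\to0$.

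Let $\LL_k=\LL(x_{k,2},x_{k,3},x_{k,4},x_{k,5})$. Apply \eqref{eq:gain} and \eqref{eq:thick} at time $0$, and \eqref{eq:cross} at the other times. This gives $\LL_{k_+}/\LL_{k_-}\ge1+\kappa^2/C-o(1)$. But equal spacing gives $\LL_{k_\pm}\to\log(4/3)$, a contradiction.
\end{proof}

{\em Proof of Proposition~\ref{prop:deriv}.}
Let $N=\lfloor q/10\rfloor$. For large $q$, the $N+1$ points $\theta_c+j\varrho$, $-N<j\le1$, miss some arc $\Theta=[\theta,\theta+8/q]$. The arcs $\Theta+k\varrho$, $0\le k<N$, are then regular, and they cover each point of the circle at most $17$ times. Let $p_k<m_k<p_k'$ be the images under $X$ of the left endpoint, the midpoint and the right endpoint of $\Theta+k\varrho$. With $J_k=[p_k,p_k']$, we have $\sum_{k<N}|J_k|^2\le17$.

By Lemma~\ref{lem:singular}, the difference quotients of $X$ tend uniformly to $0$ on a set of measure greater than $99/100$. At most $17q/800\le N/2$ of our arcs miss this set, and for the others $|J_k|=o(1/q)$ uniformly. With $C$ as in \eqref{eq:cross}, it follows that
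\[
\tau:=2e^{17C}\Big(\sum_{k<N}|J_k|^{-1}\Big)^{-1}=o(q^{-2}).
\]
It therefore suffices to prove that $\varrho_r(t+\tau)-\varrho_r(t-\tau)\ge q^{-2}$.

We first push the two ends of $J_0$ towards each other. Start from $y_0=p_0$ and $y_0'=p_0'$. As long as $k<N$ and $y_k'-y_k>2\tau$, put
\[
y_{k+1}=G(y_k+\tau),\qquad y_{k+1}'=G(y_k'-\tau).
\]
Let $\chi_k=\Cr(p_k,y_k,y_k',p_k')^{1/2}$, with $\chi_0=0$. Moving the two inner points inward by $\tau$ increases the square root of the numerator of $\Cr$ by at least $\tau$. It also decreases the denominator, which is at most $|J_k|^2$. By \eqref{eq:cross},
\[
\chi_{k+1}\ge e^{-C|J_k|^2}\big(\chi_k+\tau/|J_k|\big).
\]
If the construction reached $k=N$, we would get $\chi_N\ge2$, which is impossible. So $y_k'-y_k\le2\tau$ for some $k<N$. For this $k$, either $y_k\ge m_k-\tau$ or $y_k'\le m_k+\tau$.

Let $G_\pm=\Psi_{t\pm\tau,r}$, so that $G_-\le G\le G_+$. If $y\le y'\le y+\tau$ have the same integer part, the definition of the envelope gives $G_+(y)\ge G(y')$ and $G_-(y')\le G(y)$. Hence
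\[
G_+^{k+1}(p_0)\ge m_{k+1}\qquad\text{or}\qquad G_-^{k+1}(p_0')\le m_{k+1}.
\]
Consider the first case. Given any $y$, choose $0\le j<q$ and $n\in\Z$ with $H(y)+j\varrho-n\in(\theta,\theta+2/q]$. Then $G_+^j(y)\ge G^j(y)\ge p_0+n$, so
\[
H(G_+^{j+k+1}(y))\ge n+\theta+\frac4q+(k+1)\varrho\ge H(y)+(j+k+1)\varrho+\frac2q.
\]
Since $j+k+1\le2q$, iteration gives $\varrho_r(t+\tau)\ge\varrho+q^{-2}$. In the second case, the same argument with the arc $[\theta+6/q,\theta+8/q)$ gives $\varrho_r(t-\tau)\le\varrho-q^{-2}$. \hfill$\Box$

\section{Hyperbolicity for any number of discontinuities}\label{sec:hyp}

We call a cycle attracting, neutral or repelling according as its multiplier is less than, equal to or greater than $1$. Invariant measures are probabilities that give no mass to $\Sg$, and we write $\lambda(\mu)=\int\log Df\,d\mu$.

\subsection{Dynamics of hyperbolic maps}

\begin{proposition}\label{prop:ergodic}
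The set $\mathcal H$ is open, and Theorem~\ref{thm:main}(ii) holds.
\end{proposition}

\begin{proof}
The first condition in Definition~\ref{def:hyp} persists when $t$ varies. Suppose that the second fails at points $x_j$ for parameters $t_j\to t$. Since $Df_{t_j}^N(x_j)\le2$ and $Df_{t_j}\ge1/C$, these orbit segments stay uniformly away from the singular set. A limit of the $x_j$ then violates the condition at $t$. This proves openness.

Every orbit that enters $B$ converges to one of finitely many attracting cycles, and there are no other attracting cycles. For the remaining orbits we use the following theorem \cite{HK,Ry}. Let $T$ be a piecewise monotone, piecewise $C^1$ interval map, with $1/|DT|$ of bounded variation and $\inf|DT^n|>1$ for some $n$. Then $T$ has finitely many ergodic acips, and their densities have bounded variation. Every acip is a convex combination of them, and almost every point is generic for one of them.

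Let $T=f$ outside $B$, and on each component of $B$ let $T$ be the doubling map of that component. The theorem applies to $T$. Hence almost every point that never enters $B$ is generic for an ergodic acip $\mu$ of $T$ with $\mu(B)=0$. The acips of $T$ with $\mu(B)=0$ are exactly the acips of $f$.

The density of such an ergodic $\mu$ is positive on an open interval. The iterates of this interval avoid $B$, so they grow until one of them contains a singular point. Thus the density is positive almost everywhere on a left neighborhood of $1$. Distinct ergodic measures are mutually singular, so $\mu$ is unique.

A generic point for $\mu$ visits each branch with frequency equal to its $\mu$-measure. Finally, if a signature is eventually periodic with period $p$, the sequences $(f^{jp+l}(x))_j$ are eventually monotone. Then $x$ is not generic for a non-atomic measure.
\end{proof}

\begin{lemma}\label{lem:measure}
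If $f$ has no neutral cycle and is not hyperbolic, then it has a non-atomic ergodic invariant measure $\mu$ with $\lambda(\mu)\le0$.
\end{lemma}

\begin{proof}
There are at most countably many attracting cycles. Choose a small trapping neighborhood of each, and let $B_n$ be the union of the first $n$ of these, or of all of them if there are fewer. The first condition of Definition~\ref{def:hyp} holds for $B_n$ and all large $N$, so the second fails. We obtain orbit segments of lengths tending to infinity that avoid $B_n$ and along which the derivative is at most $2$.

Let $\nu$ be a limit of their empirical measures. For each $M$ the function $\min\{\log Df,M\}$ is continuous on $\I$, and its $\nu$-integral is at most $0$. Hence $\nu(\Sg)=0$, the measure $\nu$ is invariant, and $\lambda(\nu)\le0$. Also $\nu(B_n)=0$ for all $n$. So some ergodic component has non-positive exponent and is not carried by an attracting cycle. As there is no neutral cycle, it has no atoms.
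\end{proof}

\subsection{A criterion involving only the orbit of $\alpha$}
The value $\alpha$ corresponds to $y=1$. The next statement makes no assumption on the orbit of the other singular value $\beta$.

\begin{theorem}\label{thm:criterion}
Suppose that $f$ has no neutral cycle and that the orbit of $1$ stays at a positive distance from $\Sg$. Then $f$ is hyperbolic.
\end{theorem}

We use Ma\~n\'e's theorem \cite{Ma}, \cite[section III.5]{MS} in the following form. If $K$ is a compact forward invariant set that is disjoint from $\Sg$ and contains only repelling cycles, then $K$ is \emph{expanding}: $Df^n>2$ on $K$ for some $n$. To reduce this to the theorem for $C^2$ maps, modify $f$ near $\Sg$.

We first treat measures that approach $\Sg$ only from the right.

\begin{lemma}\label{lem:rightonly}
Let $\mu$ be a non-atomic invariant measure whose support meets $\Sg$. Suppose that $\mu$ vanishes on a left neighborhood of every singular point. Then $\lambda(\mu)>0$.
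\end{lemma}

\begin{proof}
Fix $c_0\in\Sg\cap\supp\mu$, so that $\mu((c_0,z))>0$ for all $z>c_0$. By invariance, $\mu$ vanishes near $1$. Choose $\delta>0$ so small that $\mu$ vanishes on $(c-2\delta,c)$ for all $c\in\Sg\cup\{1\}$, and that \eqref{eq:right} holds on $(c_0,c_0+2\delta)$. For $s>0$, put
\[
\ell(x)=\min\big\{\delta,\ \inf\{r:\mu([x,x+r])\ge s\}\big\},\qquad J(x)=[x,x+\ell(x)).
\]
Since $\mu$ has no atoms, $\log\ell$ is bounded. For $\mu$-almost every $x$, the interval $J(x)$ lies in a branch and $\Delta(x)\ge2\delta$.

If $\ell(x)<\delta$, then $\mu(f(J(x)))\ge\mu(J(x))=s$, so $|f(J(x))|\ge\ell(f(x))$. If $\ell(x)=\delta$, then $|f(J(x))|\ge\ell(f(x))/C$. In both cases, \eqref{eq:one} and \eqref{eq:right} give
\[
\log Df(x)\ge\log\frac{\ell(f(x))}{\ell(x)}-C\ell(x)+\sigma\,\mathbf 1_{(c_0,c_0+\delta)}(x)\int_{J(x)}\frac{dz}{z-c_0},
\]
where $C$ depends on $\delta$ but not on $s$.

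We integrate with respect to $\mu$. The first term on the right has integral zero. For every $z$, the set $\{x:z\in J(x)\}$ has measure at most $s$. For $z\in(c_0,c_0+\delta)$, its part in $(c_0,z)$ has measure at least $\min\{s,\mu((c_0,z))\}$. By Fubini's theorem,
\[
\frac{\lambda(\mu)}s\ge-C|\I|+\sigma\int_{c_0}^{c_0+\delta}\min\Big\{1,\frac{\mu((c_0,z))}s\Big\}\frac{dz}{z-c_0}.
\]
The right-hand side tends to $+\infty$ as $s\to0$.
\end{proof}

In the next three lemmas we assume that the closure $\Lambda$ of the orbit of $1$ is disjoint from $\Sg$ and expanding. Choose a compact neighborhood $U$ of $\Lambda$, disjoint from $\Sg$, on which the expansion persists, and then a small $r>0$. For $x\in(1-r,1)$, let $m(x)\ge1$ be the first time at which $|f^m([x,1])|>r$. Up to and including that time, the iterates of $[x,1]$ lie in $U$ and grow geometrically. The sum of their lengths is bounded, hence so is the distortion, and
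\begin{equation}\label{eq:bind}
Df^{m(x)}\asymp\frac1{1-x}\quad\text{on }[x,1].
\end{equation}
Note that $m(x)\to\infty$ as $x\to1$.

Call $J=[x,y]$ an \emph{$N$-interval} if $[x,y)$ contains no presingular point of order less than $N$. For $k\le N$, we then write $x_k=f^k(x)$, and $J_k$ for the closure of $f^k([x,y))$.

\begin{lemma}\label{lem:denjoy}
There is $C$ such that every $N$-interval satisfies, with $\Sigma=\sum_{k<N}|J_k|$,
\[
\sum_{k<N}\frac{|J_k|}{\Delta(x_k)}\le C(1+\Sigma),\qquad Df^N(x)\ge e^{-C(1+\Sigma)}\frac{|J_N|}{|J|}.
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that, when $\Delta(x)<\delta$, we have $x\notin U$ and $f(x)>1-r$, and \eqref{eq:left} applies. The terms with $\Delta(x_k)\ge\delta$ contribute at most $\Sigma/\delta$.

For each remaining $k$, put $k'=k+1+m(x_{k+1})$. The orbit lies in $U$ from time $k+1$ to time $k'$, so the next such index exceeds $k'$. Thus $k\mapsto k'$ is injective, and at most one $k$ has $k'\ge N$. That term is at most $1$. For the others, \eqref{eq:left} and \eqref{eq:bind} give
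\[
\frac{|J_k|}{\Delta(x_k)}\le C\frac{|J_{k+1}|}{1-x_{k+1}}\le C|J_{k'}|.
\]
This proves the first inequality. The second follows by multiplying the inequalities \eqref{eq:one} along the orbit.
\end{proof}

A \emph{homterval} is an open interval without presingular points. The next proof is a one-sided version of the Denjoy--Schwartz argument; see \cite{MS}.

\begin{lemma}\label{lem:homterval}
No orbit that starts in a homterval accumulates at $1$. Moreover, let $\omega(\delta)$ be the supremum of $|J|$ over all $N$ and all $N$-intervals $J$ with $J_N\subset[1-\delta,1]$. Then $\omega(\delta)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $V$ be a maximal homterval and $x\in V$. Suppose first that $f^i(V)$ meets $f^{i+p}(V)$ for some $p\ge1$. Then $\bigcup_jf^{i+jp}(V)$ is a homterval mapped into itself by $f^p$. So the sequences $(f^{jp+l}(x))_j$ are eventually monotone and converge. Their limits avoid $\Sg$, because a one-sided fixed point with infinite derivative attracts no orbit. The limits are thus values of $f$, and are less than $1$.

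We now exclude the other possibility, that the iterates of $V$ are pairwise disjoint. In that case their lengths are summable. So none of them contains a left neighborhood of $1$, since such a neighborhood has iterates longer than $r$ at arbitrarily large times. Hence the right endpoint $y$ of $V$ is less than $1$ and is not presingular.

Put $W=[x,y]$ and $W'=[y,y+h]\subset\I$, with $0<h\le|W|$. Suppose that $W\cup W'$ is an $n$-interval and that $\sum_{k<n}|W_k'|\le1$. For $z\in W$, Lemma~\ref{lem:denjoy} applied to $[z,y+h]$ gives $Df^n(z)\ge|W_n'|/(C_1|W|)$, where $C_1$ is independent of $n$ and $h$. Integration over $W$ gives
\begin{equation}\label{eq:ext}
|W_n'|\le C_1|W_n|.
\end{equation}
By the first inequality of Lemma~\ref{lem:denjoy}, $|W_k|/\Delta(x_k)\to0$. Choose $n_0$ such that
\[
C_1\sum_{k\ge n_0}|W_k|\le\tfrac12,\qquad(1+C_1)|W_k|<\Delta(x_k)\quad(k\ge n_0).
\]
Then choose $h$ so that $W\cup W'$ is an $n_0$-interval and $\sum_{k<n_0}|W_k'|\le\frac12$. By \eqref{eq:ext} and induction, both suppositions hold for all $n\ge n_0$. This contradicts the maximality of $V$.

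If $\omega(\delta)\not\to0$, some fixed open interval is mapped continuously into $[1-\delta_j,1]$ by $f^{N_j}$, with $\delta_j\to0$. Since $Df\ge1/C$, we have $N_j\to\infty$. The interval is then a homterval whose orbits accumulate at $1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:return}
Let $\mu$ be non-atomic and ergodic, and suppose that it charges every left neighborhood of $1$. Then $\lambda(\mu)>0$.
\end{lemma}

\begin{proof}
Almost every orbit accumulates at $1$, so by Lemma~\ref{lem:homterval} no left neighborhood of $1$ is a homterval. Let $a$ be the largest presingular point of order at most $n$. Then $a<1$, and $a\to1$ as $n\to\infty$. Put $T=(a,1)$, with $n$ large. Since $\Lambda=\{1\}\cup f(\Lambda)$ and $\max f(\Lambda)<1$, we may assume that $f(\Lambda)$ lies to the left of $a$.

Let $x\in T$ be a point that is not presingular and that first returns to $T$ at time $N$. We claim that there is an $N$-interval $J=[x,y]$ with $J_N=[x_N,1]$. Pull $[x_N,1]$ back along the orbit of $x$. The image of every branch except the last extends up to $1$. So the pull-back from time $k+1$ to time $k$ can fail only if $J_{k+1}$ contains $f(1)$ in its interior. In that case $f^{N-k}(1)\in J_N$, which is impossible.

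For $0<k<N$, the interval $J_k$ does not meet $T$. Otherwise, since $x_k<a$, it would contain $a$ in its interior. Then $f^{N-k}(a)$ would be a point of $T$, presingular of lower order than $a$. It follows that $J_1,\dots,J_N$ have disjoint interiors, because an intersection of two of them would be carried forward to an intersection with $J_N$. Their total length is thus at most $|\I|$.

For large $n$, the point $x_{N-1}$ is close to $\Sg$ and lies outside $U$. So $m=m(x)<N$. By \eqref{eq:bind} and Lemma~\ref{lem:denjoy} applied to $J_m$,
\[
Df^N(x)\ge\frac1{C(1-x)}\cdot\frac{1-x_N}{|J_m|}\ge\frac1{C\,\omega(1-a)}\cdot\frac{1-x_N}{1-x},
\]
with $C$ independent of $n$. Fix $n$ such that $C\,\omega(1-a)\le1/2$.

For $\mu$-almost every $x\in T$, the successive return times $N_j$ now satisfy
\[
Df^{N_j}(x)\ge2^j\,\frac{1-x_{N_j}}{1-x}.
\]
By ergodicity, $j/N_j\to\mu(T)$ and $1-x_{N_j}$ does not tend to $0$. Hence $\lambda(\mu)\ge\mu(T)\log2>0$.
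\end{proof}

{\em Proof of Theorem~\ref{thm:criterion}.}
By Lemma~\ref{lem:measure}, it suffices to show that $\lambda(\mu)>0$ for every non-atomic ergodic $\mu$. The support of $\mu$ contains no attracting cycle, so all cycles in it are repelling. If the support misses $\Sg$, we apply Ma\~n\'e's theorem. If it meets $\Sg$, but $\mu$ vanishes on a left neighborhood of each singular point, we apply Lemma~\ref{lem:rightonly}.

In the remaining case, $\mu$ charges every left neighborhood of a singular point, and hence every left neighborhood of $1$. Then $\Lambda\subset\supp\mu$. By Ma\~n\'e's theorem $\Lambda$ is expanding, and Lemma~\ref{lem:return} applies. \hfill$\Box$

\subsection{Choice of the parameter}
It remains to meet both hypotheses of Theorem~\ref{thm:criterion} at once. We do so by comparing Hausdorff dimensions.

\begin{lemma}\label{lem:sard}
The set of $t$ for which $f_t$ has a neutral cycle has Hausdorff dimension zero.
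\end{lemma}

\begin{proof}
We have $\partial_tf_t^n(y)>0$ wherever this derivative is defined. So the solutions of $f_t^n(y)=y$ lie on countably many $C^\infty$ graphs $t=P(y)$, and neutral cycles correspond to $P'(y)=0$. The critical values of a $C^\infty$ function of one variable form a set of dimension zero \cite[3.4.3]{Fe}.
\end{proof}

\begin{lemma}\label{lem:cantor}
In every open parameter interval, the set of $t$ for which the orbit of $1$ stays at a positive distance from $\Sg_t$ has positive Hausdorff dimension.
\end{lemma}

\begin{proof}
Put $y_l(t)=f_t^l(1)$. On intervals where it is defined, $y_l$ is non-decreasing, while the singular points move to the left with speed $1$. Suppose that the orbit of $1$ never hits $\Sg_t$ for $t$ in some subinterval $(t_-,t_+)$. Then its distance to $\Sg_t$ is at least $\min\{t-t_-,t_+-t\}$, and we are done. Assume from now on that there is no such subinterval.

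{\em Step 1: two return branches.} Choose $t_1$ and $n$ with $y_{n-1}(t_1)\in\Sg_{t_1}$. At this parameter, let $z$ be the largest presingular point below $1$ of order less than $n$, and let $j$ be its order. Put $h_t=f_t^n$ and $e_t=f_t^{j+1}$, and omit the subscript when $t=t_1$. The map $h$ is continuous and increasing on $(z,1)$, with $h(1^-)=1$ and $Dh(z^+)=\infty$. The map $e$ is continuous and increasing on a left neighborhood of $z$, with $e(z^-)=1$.

For any $z'\in(z,1)$, the map $h_t$ is continuous on $[z',1]$ when $t<t_1$ is close to $t_1$. If $h(z')>z'$, then $h_t$ maps $[z',1]$ into itself for all such $t$, contrary to our assumption. So $h(x)\le x$ on $(z,1)$. Since $Dh(z^+)=\infty$, this forces $h(z^+)<z$.

Choose $a_1<z$ close to $z$, then $a_2\in(a_1,z)$ still closer to $z$, and then $z'>z$ close to $z$. We can arrange that
\begin{equation}\label{eq:cover}
h_t(z')<a_1<a_2<z'<e_t(a_1)<h_t^3(e_t(a_2))
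\end{equation}
holds at $t=t_1$, the three iterates of $h_t$ being taken in $[z',1]$. It then holds for all $t<t_1$ close to $t_1$, and we consider only these $t$. For them, $e_t$ is continuous on $A=[a_1,a_2]$, and $h_t$ is continuous on $[z',1]$ with $h_t(x)<x$.

{\em Step 2: a binary tree of parameter intervals.} Let $Y=[t_-,t_+]$, and suppose that $y_l$ is continuous on $Y$ with values in $[z',1]$. Put $x_i(t)=h_t^i(y_l(t))$, as long as the preceding terms lie in $[z',1]$. Let $p\ge1$ be the first index with $x_p(t_-)<z'$. We call $(Y,l)$ \emph{admissible} if $x_{p+2}(t_+)$ is defined and is at least $z'$.

There is an admissible pair $(Y_0,0)$. Indeed, $h_t^i(1)\to1$ as $t\uparrow t_1$ for each $i$, so we may fix $t_-$ and then take $t_+$ close to $t_1$.

Let $(Y,l)$ be admissible. There is $t'\in Y$ with $x_p(t')=z'$. On $[t',t_+]$, the function $x_{p+1}$ increases from below $a_1$ to at least $z'$. It therefore maps a subinterval $Y'$ onto $A$, and takes the value $z'$ at some $t''$ to the right of $Y'$. In the same way, $x_{p+2}$ maps a subinterval $Y''\subset[t'',t_+]$ onto $A$.

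After one application of $e_t$, both $Y'$ and $Y''$ give admissible pairs. To see this, let $[s_-,s_+]$ be either of them. The new starting values are $e_{s_-}(a_1)$ and $e_{s_+}(a_2)\ge e_{s_-}(a_2)$. By \eqref{eq:cover} and monotonicity, the new sequences satisfy $x_{i+3}(s_+)\ge x_i(s_-)\ge z'$ for all $i$ less than the new value of $p$. Taking $i=p-1$ gives admissibility.

{\em Step 3: dimension.} Repeating the construction gives $2^k$ disjoint compact intervals at generation $k$. Let $E$ be the intersection of the generations. Since $Y_0$ is compact and does not contain $t_1$, the index $p$ is bounded, so $l\le Ck$ at generation $k$. For the same reason, the orbit segments that define $h_t$ on $[z',1]$ and $e_t$ on $A$ stay at a uniform distance from $\Sg_t$. Thus every $t\in E$ has the required property.

Along these segments $Df_t$ is bounded. So the $t$-derivatives of the functions $x_i$ used at generation $k$ are at most $C^{k+1}$. Between $Y'$ and $t''$, the function $x_{p+1}$ increases by $z'-a_2$. Hence the gap between $Y'$ and $Y''$ is at least $(z'-a_2)C^{-k-1}$. The coding map from $E$ onto $\{0,1\}^{\mathbb N}$, with the dyadic metric, is therefore H\"older continuous, and $E$ has positive dimension.
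\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemmas~\ref{lem:sard} and~\ref{lem:cantor}, every parameter interval contains a value that satisfies both hypotheses of Theorem~\ref{thm:criterion}. Together with Proposition~\ref{prop:ergodic}, this proves (i) and (ii).

The monotone functions $\varrho_l$ and $\varrho_r$ have finite derivatives almost everywhere. So (iii) follows from Proposition~\ref{prop:deriv}.

In the non-overlapping case $[\beta,\alpha]$ is invariant. By (iii) and Lemma~\ref{lem:sard}, for almost every such parameter the rotation number is a rational $p/q$ and there is no neutral cycle. The increasing map $\Psi_{t,r}^q-p$ has rotation number zero, so its orbits are bounded and monotone. An orbit of $f$ that never enters $[0,1]$ stays in the first branch and is monotone too. Thus every orbit of $f$ has a finite limit set, and there is no non-atomic invariant measure. In particular there is no acip, and $f$ is hyperbolic by Lemma~\ref{lem:measure}. This proves (iv). \hfill$\Box$

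\section{Discussion}\label{sec:disc}

It was observed in \cite{RSTV} that simulations often show a single rotation number even when the rotation interval is non-trivial. Two explanations were proposed there: an attracting cycle, or an acip. Theorem~\ref{thm:main} shows that, on an open and dense set of reset increments, these two mechanisms account for almost every initial condition. Only finitely many frequency vectors are then observable, and at most one of them comes from aperiodic firing. The theorem does not say which mechanism operates at a given parameter.

The natural strengthening is that $\mathcal H$ has full measure in all of $D$. We have proved full measure only in the non-overlapping case. In general, Lemmas~\ref{lem:measure} and~\ref{lem:sard} reduce the question to the parameters that admit a non-atomic ergodic measure with non-positive exponent. By Theorem~\ref{thm:criterion}, apart from a set of dimension zero, the orbit of $\alpha$ at a non-hyperbolic parameter hits or accumulates on a discontinuity. A Lebesgue density argument would need lower bounds, uniform over scales, on the size of the hyperbolic windows. Our compactness arguments do not provide them.

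We have also kept the assumption $\alpha<w^*$. When the turning point $w^*$ enters the invariant interval, the derivative vanishes there and the iterates no longer depend monotonically on $d$. Both parts of our proof would need new arguments in that regime.

\end{document}
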